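\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Problem}[Prop]{Problem}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\SSS}{\mathcal S}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ab}{Ab}
\def\dokaz{\noindent{\bf Proof. }}
\def\konec{\hfill$\blacksquare$\medskip}

\begin{document}
\title[Hurewicz-Serre Theorem and fundamental groups]
{Hurewicz-Serre Theorem and fundamental groups in extension theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Absolute extensor, cohomological dimension, nilpotent complex, Moore space, nullification}
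\subjclass{Primary: 54F45; Secondary: 55M10, 55P60}

\begin{abstract}
We complete the Hurewicz-Serre Theorem for nilpotent complexes and determine the countable fundamental groups for which Dranishnikov's Extension Theorem holds. We prove the following three theorems.
\begin{Thm}
If $L$ is a nilpotent CW complex and $X$ is metrizable, then $X\tau SP(L)$ if and only if $X\tau K(\pi_k(L),k)$ for all $k\ge1$. If $\dim(X)<\infty$ or $X\in ANR$, both conditions are equivalent to $X\tau L$.
\end{Thm}
\begin{Thm}
Let $G$ be a countable group. The implication $X\tau SP(L)\Rightarrow X\tau L$ holds for all finite-dimensional metrizable $X$ and all connected CW complexes $L$ with $\pi_1(L)\cong G$ if and only if every non-trivial quotient $Q$ of $G$ admits a homomorphism $G\to Q$ whose image is non-trivial and
\begin{itemize}
\item[a.] locally cyclic, if $H_1(G;\ZZ/q^\infty)=H_2(G;\ZZ/q^\infty)=0$ for some prime $q$;
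\item[b.] Abelian, if there is no such prime.
\end{itemize}
\end{Thm}
\begin{Thm}
For countable connected CW complexes $K$ and $L$, the implication $X\tau K\Rightarrow X\tau L$ holds for all metrizable $X$ if and only if the $K$-nullification of $L$ is contractible.
\end{Thm}
In particular, the problem of Dydak and Levin on Moore spaces $M(G,1)$ has a positive answer.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We write $X\tau L$ if every map from a closed subset of $X$ to $L$ extends over $X$. For an Abelian group $G$, the inequality $\dim_G(X)\le n$ means $X\tau K(G,n)$. Throughout the paper $X$ is metrizable. For a connected CW complex $L$ we compare three conditions:
\begin{enumerate}
\item $X\tau L$.
\item $X\tau K(\pi_n(L),n)$ for all $n\ge1$.
\item $X\tau K(H_n(L),n)$ for all $n\ge1$.
\end{enumerate}
Condition (3) is equivalent to $X\tau SP(L)$, where $SP(L)$ is the infinite symmetric product.

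Dranishnikov's Extension Theorem says that (1) implies (3), and that the converse holds if $L$ is simply connected and $\dim(X)<\infty$. It was proved in \cite{Dr} for compacta and in \cite{Dy1,Dy2} for metrizable spaces. Cencelj and Dranishnikov \cite{CD} extended it to nilpotent $L$ and compact $X$. For nilpotent $L$ and metrizable $X$, Cencelj, Dydak, Mitra and Vavpeti\v c \cite{CDMV1} derived from (3) the part of (2) with $n\ge2$. They obtained (1) for finite-dimensional spaces and ANRs when $H_1(L)$ is finitely generated or torsion, and they left the following question open.

\begin{Problem}[{\cite[1.1 and 1.2]{CDMV1}}]\label{ProbNil}
Does (3) imply (2) for every nilpotent $L$ and every metrizable $X$?
\end{Problem}

The same authors \cite{CDMV2} later answered it for {\it Bockstein spaces}. These are the spaces for which $\dim_G(X)$ is always the supremum of $\dim_H(X)$ over the Bockstein basis of $G$. Compacta are Bockstein spaces, but some separable metric spaces are not (see \cite[Section 4]{CDMV2}). We solve \ref{ProbNil} in general in \ref{MainNil}.

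Much less was known for complexes that are not nilpotent. Dydak and Levin proved the Extension Theorem for $\mathbb RP^2$ \cite{DL1} and for the standard Moore spaces $M(\ZZ/m,1)$ \cite{DL2}, and asked:

\begin{Problem}[{\cite[1.2]{DL2}}]\label{ProbMoore}
Let $M(G,1)$ be a Moore space with Abelian fundamental group $G$. Do $\dim(X)<\infty$ and $\dim_G(X)\le1$ imply $X\tau M(G,1)$?
\end{Problem}

Mitra \cite{Mi} compared $K(G,1)$ with $K(\Ab(G),1)$ for $2$-dimensional $X$. He obtained positive results for nilpotent and finite solvable groups, and counterexamples among torsion-free solvable groups. All these results concern one general question.

\begin{Problem}\label{ProbAll}
For which groups $G$ does (3) imply (1) whenever $\pi_1(L)\cong G$ and $\dim(X)<\infty$?
\end{Problem}

\begin{Def}
A group $G$ has {\it property} (A) if every non-trivial quotient $Q$ of $G$ admits a homomorphism $G\to Q$ with non-trivial Abelian image. It has {\it property} (C) if the image can always be chosen non-trivial and locally cyclic. A prime $q$ is {\it invisible} to $G$ if $H_1(G;\ZZ/q^\infty)=H_2(G;\ZZ/q^\infty)=0$. Equivalently, $\Ab(G)$ is uniquely $q$-divisible and $H_2(G)\otimes\ZZ/q^\infty=0$.
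\end{Def}

Theorem \ref{MainClass} answers \ref{ProbAll} in these terms for all groups with countable abelianization, and \ref{CorMoore} answers \ref{ProbMoore}. For finite-dimensional compacta it is enough that $\pi_1(L)$ be nilpotent, whatever its action on the higher homotopy groups (\ref{CorNil}). For metrizable spaces this fails already for an Abelian group of rank two (\ref{CorExample}). Our positive results need no countability. We do not prove necessity for uncountable abelianizations. If $X$ is required to be compact, we obtain an exact answer only for finitely generated groups (\ref{CorFG}).

The method is to compare extension theory with the nullification of Bousfield \cite{Bou} and Dror Farjoun \cite{Far}; see \ref{MainDual}. Section \ref{SecCones} is modeled on their construction. The idea of killing torsion in $\pi_1$ appears for $2$-dimensional spaces in \cite{Mi}, and a homotopy-theoretic strengthening of Serre's theorems for nilpotent spaces is in \cite{CFFS}. Section \ref{SecReal} descends from the constructions of compacta by Dydak and Walsh \cite{DW} and Levin \cite{Lev}; see also \cite[Section 3]{CDSVV}. Those constructions need a continuity hypothesis on the target, which we remove at the cost of compactness. The use of a countable list of extension problems for a non-compact space goes back to Olszewski \cite{Ol}.

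As in \cite{CDMV1}, $X$ is a {\it Knoxville space} if (2) implies (1) for all connected $L$. We use the following published results.
\begin{itemize}
\item[F1.] Each of (1) and (2) implies (3) (\cite[Theorem 3.4]{Dy2}, \cite[1.4]{CDMV1}).
\item[F2.] If $F$ is the homotopy fiber of a map $E\to B$ of connected CW complexes and $X\tau F$, then $X\tau E$ if and only if $X\tau B$ \cite[Theorem 1.9]{DrDy}.
\item[F3.] Finite-dimensional spaces and ANRs are Knoxville spaces \cite[Theorem G]{Dy1}.
\item[F4.] If $L$ is nilpotent, then (3) implies $X\tau K(\pi_n(L),n)$ for $n\ge2$ \cite[4.2]{CDMV1}. Hence (3) implies (1) if $L$ is simply connected and $X$ is a Knoxville space.
\item[F5.] If $G=\varinjlim G_s$, then $\dim_G(X)\le\sup\dim_{G_s}(X)$. For every Abelian $G$, $\dim_G(X)$ is the maximum of $\dim_{\Tor(G)}(X)$ and $\dim_{G/\Tor(G)}(X)$. For torsion $G$ it is the supremum of the numbers $\dim_{\ZZ/p^\infty}(X)$ with $\Tor_p(G)\ne0$ and $\dim_{\ZZ/p}(X)$ with $\Tor_p(G)$ not divisible \cite[Theorems A and B]{Dy1}.
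\end{itemize}
We also use freely that CW complexes are absolute neighborhood extensors of metrizable spaces, so that homotopies extend and $X\tau L$ depends only on the homotopy type of $L$.

\section{Dimension with respect to quotient groups}

The inequality $\dim_G(X)\le n$ holds if and only if $\check H^k(X,C;G)=0$ for all $k>n$ and all closed $C$. So an exact sequence $0\to G'\to G\to G''\to0$ yields the Bockstein inequalities (we omit $X$)
\begin{gather*}
\dim_G\le\max(\dim_{G'},\dim_{G''}),\qquad \dim_{G'}\le\max(\dim_G,\dim_{G''}+1),\\
\dim_{G''}\le\max(\dim_G,\dim_{G'}-1).
\end{gather*}
Together with F5 they give $\dim_{\ZZ/p^\infty}\le\dim_{\ZZ/p}\le\dim_{\ZZ/p^\infty}+1$.

\begin{Lem}\label{Tensor}
For Abelian groups $A$ and $H$ one has $\dim_{A\otimes H}(X)\le\dim_A(X)$. Moreover, $\dim_H(X)\le\dim_A(X)$ in each of the following cases: $H=\QQ$ and $A$ is not torsion; $H=\ZZ/p$ and $A\ne pA$; $H=\ZZ/p^\infty$ and $A$ is not uniquely $p$-divisible.
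\end{Lem}
\dokaz By F5 the first claim reduces to $H=\ZZ/m$. Put $T=\Tor(A)$ and $F=A/T$. The sequence $0\to T/mT\to A/mA\to F/mF\to0$ is exact. We have $\dim_{T/mT}\le\dim_T\le\dim_A$ by F5, and $\dim_{F/mF}\le\dim_F\le\dim_A$ by the Bockstein inequalities and F5. This proves the first claim. The others follow from it and F5 by passing to direct summands.
\konec

\begin{Lem}\label{Quot}
Let $B$ be a quotient of an Abelian group $A$ with $\dim_A(X)\le1$. If $\dim_{\ZZ/p^\infty}(X)\le1$ for all $p$ with $\Tor_p(B)\ne0$, then $\dim_B(X)\le1$.
\end{Lem}
\dokaz If $\Tor_p(B)$ is not divisible, then $B\ne pB$, so $A\ne pA$ and $\dim_{\ZZ/p}\le1$. Thus $\dim_{\Tor(B)}\le1$.

Put $F=A/\Tor(A)$ and $B'=B/\Tor(B)$, and consider $0\to C\to F\to B'\to0$. As $B'$ is torsion-free, the divisible groups $C\otimes\QQ$ and $C\otimes\QQ/\ZZ$ embed in $F\otimes\QQ$ and $F\otimes\QQ/\ZZ$. They are therefore direct summands, and by \ref{Tensor} the dimension of $X$ with respect to each is at most $1$. The Bockstein inequalities give $\dim_C\le2$ and then $\dim_{B'}\le1$.
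\konec

\begin{Lem}\label{Visible}
Suppose (3) holds and $H_1(L)$ is not torsion. If $p$ is not invisible to $\pi_1(L)$, then $\dim_{\ZZ/p^\infty}(X)\le1$.
\end{Lem}
\dokaz By \ref{Tensor} we may assume $H_1(L)$ is uniquely $p$-divisible. Since $H_2(L)$ maps onto $H_2(\pi_1(L))$, the group $F=H_2(L)/\Tor(H_2(L))$ then satisfies $F\otimes\ZZ/p^\infty\ne0$. Now $\dim_F\le2$ and $\dim_{F\otimes\QQ}\le\dim_\QQ\le1$. Hence $\dim_{F\otimes\QQ/\ZZ}\le1$, and $\ZZ/p^\infty$ is a direct summand of $F\otimes\QQ/\ZZ$.
\konec

\begin{Prop}\label{PiOne}
If (3) holds and $N=\pi_1(L)$ is nilpotent, then $X\tau K(N,1)$.
\end{Prop}
\dokaz Put $A=\Ab(N)$. Each lower central factor $B=\Gamma^kN/\Gamma^{k+1}N$ is a quotient of $A^{\otimes k}$, and $\dim_{A^{\otimes k}}\le1$ by \ref{Tensor}.

Suppose $\Tor_p(B)\ne0$. If $A$ is torsion, then $\Tor_p(A)\ne0$. If $A$ is not torsion, we use that $p$ is not invisible to $N$, by \ref{Central}. In these two cases \ref{Tensor} and \ref{Visible}, respectively, give $\dim_{\ZZ/p^\infty}\le1$. Thus $\dim_B\le1$ by \ref{Quot}. Apply F2 along the lower central series.
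\konec

Call a group {\it elementary} if it is $\ZZ/p$, $\ZZ/p^\infty$, or a non-zero subgroup of $\QQ$. The {\it rank} of an Abelian group $B$ is the dimension of $B\otimes\QQ$.

\begin{Lem}\label{Elem}
Let $B\ne0$ be a quotient of an Abelian group $A$ with $\dim_A(X)\le1$. Suppose $B$ is locally cyclic or $X$ is a Bockstein space. Then there is a non-trivial homomorphism $H\to B$ with $H$ elementary and $\dim_H(X)\le1$.
\end{Lem}
\dokaz Suppose $\Tor_p(B)\ne0$ for some $p$. If $B\ne pB$, take $H=\ZZ/p$. Otherwise $B$ contains $\ZZ/p^\infty$; take $H=\ZZ/p^\infty$ if $A$ is torsion and $H=\QQ$ if it is not. In each case \ref{Tensor} applies.

Suppose $B$ is torsion-free. Then $\dim_B\le1$ by \ref{Quot}. If $B$ is locally cyclic, take $H=B$. If $X$ is a Bockstein space, take $H=\ZZ[1/p: pB=B]$. This group embeds in $B$ and has the same Bockstein basis as $B$.
\konec

\section{Attaching cones}\label{SecCones}

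We say $L'$ is {\it obtained from $L$ by attaching cones on the complexes $K_\alpha$} if there is a well-ordered chain of CW complexes $L=L_0\subset\dots\subset L_\lambda=L'$ with the following properties. Each $L_{\alpha+1}$ is the mapping cone of a cellular map $K_\alpha\to L_\alpha$, and $L_\gamma=\bigcup_{\alpha<\gamma}L_\alpha$ for limit ordinals $\gamma$.

\begin{Lem}\label{Cones}
Suppose $L'$ is obtained from $L$ by attaching cones on complexes $K_\alpha$ with $X\tau K_\alpha$. Then $X\tau L$ if and only if $X\tau L'$.
\end{Lem}
\dokaz It suffices to show that for $Z$ closed in $X$ every map $f:Z\to L'$ is homotopic rel $f^{-1}(L)$ to a map into $L$. Indeed, this turns extensions into $L'$ of maps to $L$ into extensions into $L$. It also reduces extension problems for $L'$ to extension problems for $L$.

Call a homotopy $h:Z\times I\to L'$ {\it descending} if it is stationary on $h_0^{-1}(L)$ and maps $h_0^{-1}(L_\beta)\times I$ into $L_\beta$ for each $\beta$. This property is preserved by concatenation, and by passing to $h(z,t\phi(z))$ for a map $\phi:Z\to I$. We prove by induction on $\gamma$ that every $f:Z\to L_\gamma$ starts a descending homotopy ending in $L$.

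{\bf Case 1}: $\gamma=\alpha+1$. Let $C$ be the half of the new cone that contains its vertex, and identify the base of $C$ with $K_\alpha$. The restriction of $f$ to $f^{-1}(K_\alpha)$ extends to $f':f^{-1}(C)\to K_\alpha$. Since $C$ is a contractible CW complex, $f|f^{-1}(C)$ is homotopic to $f'$ in $C$ rel $f^{-1}(K_\alpha)$. After this homotopy, slide down the cone into $L_\alpha$. Only points of $f^{-1}(L_\gamma\setminus L_\alpha)$ have moved. Continue with the inductive hypothesis.

{\bf Case 2}: $\gamma$ is a limit ordinal. As $Z$ is first countable, each point has a neighborhood that $f$ maps into a finite subcomplex. By Stone's theorem there is a locally finite open cover $\mathcal U=\bigcup_{k\ge1}\mathcal U_k$ of $Z$, with each $\mathcal U_k$ discrete, such that $f(\overline U)\subset L_{\beta(U)}$ for some $\beta(U)<\gamma$. Choose maps $\phi_U:Z\to I$ vanishing outside $U$ so that the sets $\phi_U^{-1}(1)$ cover $Z$.

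Put $f_0=f$. Suppose $f_{k-1}$ has been reached from $f$ by a descending homotopy. For each $U\in\mathcal U_k$, the map $f_{k-1}|\overline U$ takes values in $L_{\beta(U)}$, so it starts a descending homotopy $h^U$ ending in $L$. Use $h^U(z,t\phi_U(z))$ on these sets $\overline U$ and the stationary homotopy elsewhere. Call the end map $f_k$. Near each point only finitely many of these homotopies are non-stationary. Their infinite concatenation is therefore a descending homotopy, and it ends in $L$.
\konec

In particular $X\tau K$ implies $X\tau\Sigma K$. Also, $X\tau K\vee K'$ holds if and only if both $X\tau K$ and $X\tau K'$ hold.

Let $K$ and $Y$ be connected CW complexes. One calls $Y$ {\it $K$-null} if the inclusion of constant maps $Y\to\Map(K,Y)$ is a weak equivalence. Equivalently, $\Map_*(K,Y)$ is weakly contractible. The {\it $K$-nullification} $P_KL$ of a connected complex $L$ is a $K$-null complex obtained from $L$ by attaching cones on the suspensions $\Sigma^jK$, $j\ge0$. The restriction $\Map(P_KL,Y)\to\Map(L,Y)$ is a weak equivalence for every $K$-null $Y$ (see \cite{Bou,Far}). Note that $\pi_1(P_KL)$ is a quotient of $\pi_1(L)$.

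\begin{Cor}\label{Null}
If $X\tau K$, then $X\tau L$ if and only if $X\tau P_KL$.
\end{Cor}

Every elementary group $H$ is the fundamental group of a $2$-complex $M_H$ with $H_2(M_H)=0$. For $H\subset\QQ$ take a telescope of circles, which is a $K(H,1)$. For $\ZZ/p$ and $\ZZ/p^\infty$ take the complexes of the presentations $\langle x\mid x^p\rangle$ and $\langle x_1,x_2,\dots\mid x_1^p,\ x_{k+1}^px_k^{-1}\rangle$. For $H=\ZZ/p$ and finite-dimensional $X$ the next lemma is due to Dydak and Levin \cite{DL2}; the proof here is different.

\begin{Lem}\label{Moore}
If $X$ is a Knoxville space, $H$ is elementary, and $\dim_H(X)\le1$, then $X\tau M_H$.
\end{Lem}
\dokaz We may assume $H$ is $\ZZ/p$ or $\ZZ/p^\infty$. Apply fiberwise $\ZZ[1/p]$-localization \cite{BK,Far} to $M_H\to K(H,1)$. This gives a map $M_H\to M'$ that is an isomorphism on $\pi_1$ and induces $\pi_i(M')=\pi_i(M_H)\otimes\ZZ[1/p]$ for $i\ge2$. Its homotopy fiber $F$ is connected, all $\pi_i(F)$ are Abelian $p$-groups, and $\pi_1(F)$ is divisible. Since $\dim_{\ZZ/p^\infty}\le1$ and $\dim_{\ZZ/p}\le2$, we get $X\tau F$ from F5 and the Knoxville property. By F2 it remains to prove $X\tau M'$.

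Let $V$ be an $H$-module on which $p$ is invertible. Then $H^j(H;V)=0$ for $j\ge2$; for $\ZZ/p^\infty$ this follows from the Milnor sequence of its finite subgroups. By obstruction theory, $M'\to K(H,1)$ has a homotopy section $s$. The mapping cone $M''$ of $s$ is simply connected. Both $M'$ and $K(H,1)$ are $\ZZ[1/p]$-acyclic. The universal cover of $M'$ is $\ZZ/p$-acyclic, so $s$ is an isomorphism on homology mod $p$. Therefore $M''$ is contractible, and $X\tau M'$ by \ref{Cones}.
\konec

\begin{Prop}\label{Kill}
Suppose $X$ is a Knoxville space and (3) holds. Suppose also that every non-trivial quotient of $\pi_1(L)$ receives a non-trivial homomorphism from an elementary group $H$ with $\dim_H(X)\le1$. Then $X\tau L$.
\end{Prop}
\dokaz Start with $L_0=L$. As long as $\pi_1(L_\alpha)\ne1$, choose a non-trivial homomorphism $H\to\pi_1(L_\alpha)$ as in the hypothesis. Realize it by a map from the $2$-complex $M_H$ and attach a cone. Take unions at limit ordinals. The kernels of $\pi_1(L)\to\pi_1(L_\alpha)$ increase strictly, so the process ends with a simply connected $L'$. By \ref{Moore} and \ref{Cones} it suffices to show $X\tau L'$.

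The complex $L'/L$ is obtained from a point by attaching cones on the same complexes $M_H$. Hence $X\tau L'/L$, and $\dim_{H_2(L',L)}\le2$ by F1. Moreover $H_k(L',L)=0$ for $k\ne2$. Thus $H_k(L')=H_k(L)$ for $k\ge3$, and
$$0\to H_2(L)\to H_2(L')\to H_2(L',L)\to H_1(L)\to0$$
is exact. The Bockstein inequalities give $\dim_{H_2(L')}\le2$. So $L'$ satisfies (3), and F4 applies.
\konec

\section{Spaces with a prescribed absolute extensor}\label{SecReal}

In this section $K$ is a connected, countable, locally finite simplicial complex. Every countable connected CW complex has the homotopy type of such a complex. Simplices are closed and non-empty, and $O_k$ denotes the open star of a vertex $k$. A {\it Polish space} is a separable completely metrizable space.

\begin{Lem}\label{Resolve}
Let $Z$ be a countable locally finite simplicial complex, let $C\subset Z$ be closed, and let $u:C\to K$ be a map. There are a subdivision $T$ of $Z$, finer than any given open cover, a countable locally finite complex $Z'$, and a simplicial map $p:Z'\to T$ such that
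\begin{itemize}
\item[a.] $u\circ p|p^{-1}(C)$ extends over $Z'$;
\item[b.] for each simplex $\sigma$ of $T$, $p^{-1}(\sigma)$ is contractible or homotopy equivalent to $K$.
\end{itemize}
If $Z$ and $K$ are finite, so is $Z'$.
\end{Lem}
\dokaz Extend $u$ over an open neighborhood of $C$. Choose $T$ so fine that each closed vertex star lies in $Z\setminus C$ or in some $u^{-1}(O_k)$. Let $N$ be the full subcomplex spanned by the vertices whose closed stars meet $C$. Then $C\subset N$, and $u|N$ has a simplicial approximation $v:N\to K$.

The vertices of $Z'$ are the pairs $(w,k)$ of vertices of $T$ and $K$, subject to $k=v(w)$ when $w\in N$. A finite set of vertices spans a simplex if both of its projections do. Let $p:Z'\to T$ and $r:Z'\to K$ be the projections. Since $r=v\circ p$ on $p^{-1}(N)$, homotopy extension gives (a).

If $\sigma\subset N$, then $p^{-1}(\sigma)$ is a simplex. Otherwise $\sigma$ has a vertex outside $N$. Then the preimage of each simplex under $r:p^{-1}(\sigma)\to K$ is a simplex, so this map is a homotopy equivalence.
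\konec

\begin{Thm}\label{Real}
Let $Y$ be a connected $K$-null CW complex. Let $(Z_0,W)$ be a pair of countable locally finite simplicial complexes, and let $f:W\to Y$ be a map that does not extend over $Z_0$. Then there are a Polish space $X$ with $X\tau K$ and a map $\pi:X\to Z_0$ such that $f\circ\pi|\pi^{-1}(W)$ does not extend over $X$. If $K$ and $Z_0$ are finite, then $X$ is compact.
\end{Thm}
\dokaz We may assume $Y$ is a simplicial complex and $f$ is simplicial.

{\bf Step 1}: {\it construction.} We apply \ref{Resolve} repeatedly to obtain complexes $Z_i$, subdivisions $T_i$ of $Z_i$, and simplicial maps $p_i:Z_{i+1}\to T_i$. Fix a metric on each $Z_i$. Choose $T_i$ so fine that its simplices have images of diameter less than $2^{-i}$ in $Z_j$ for all $j\le i$. The inverse limit $X$ is Polish. Let $\pi_i:X\to Z_i$ be the projections and put $\pi=\pi_0$. It remains to say which extension problems are fed into \ref{Resolve}.

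Once $Z_i$ is built, choose a countable family $\Phi_i$ of maps $Z_i\to I$ with the following property. For each point and each of its neighborhoods, some member of $\Phi_i$ equals $1$ near the point and vanishes outside the neighborhood. Maps defined on $Z_i$ will also be regarded as maps on all later $Z_j$ and on $X$.

A {\it word} is a finite sequence $s=((\phi_1,k_1),\dots,(\phi_m,k_m))$, where $\phi_j\in\bigcup_i\Phi_i$ and each label $k_j$ is a vertex of $K$ or the symbol $*$. Put
$$\psi_j=\phi_j\prod_{l<j}(1-\phi_l),\qquad D_s=\bigcup_{j\le m}\phi_j^{-1}(1).$$
Then $\sum_{j\le m}\psi_j=1$ on $D_s$. Let $C_s$ be the closed set of those $x\in D_s$ for which the labels $k_j$ with $\psi_j(x)>0$ are vertices spanning a simplex of $K$. Define $u_s=\sum\psi_jk_j:C_s\to K$. Let $s'$ be $s$ with its last letter removed. Since $\psi_m=0$ on $D_{s'}$, we have $C_s\cap D_{s'}=C_{s'}$, and $u_s=u_{s'}$ on this set.

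For each non-empty word $s$ we construct a map $g_s$ from some $Z_i$ to $K$ with
$$g_s=u_s\text{ on }C_s,\qquad g_s=g_{s'}\text{ on }D_{s'}.$$
There are countably many words. Schedule them, at most one per stage, so that $s$ is treated after $s'$ and after its functions have been defined. When $s$ is treated, apply \ref{Resolve} to $u_s\cup g_{s'}:C_s\cup D_{s'}\to K$. At idle stages use $C=\emptyset$.

{\bf Step 2}: $X\tau K$. Let $E\subset X$ be closed and let $u:E\to K$ be a map. By the Lindel\"of property there is a sequence $(\phi_j,k_j)$ such that the interiors of the sets $\phi_j^{-1}(1)$ cover $X$ and, for each $j$, one of the following holds:
\begin{itemize}
\item $k_j=*$ and $\phi_j$ vanishes on $E$;
\item $k_j$ is a vertex and $u(E\cap\{\phi_j>0\})\subset O_{k_j}$.
\end{itemize}
Let $s_m$ be the initial words of this sequence. The maps $g_{s_m}|D_{s_m}$ paste to a map $g:X\to K$.

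If $x\in E\cap D_{s_m}$, then all labels with $\psi_j(x)>0$ are vertices of the smallest simplex containing $u(x)$. So $x\in C_{s_m}$, and $g(x)$ lies in that simplex. Thus $g|E$ is homotopic to $u$, and $u$ extends over $X$.

{\bf Step 3}: {\it a poset of simplices.} Suppose $F:X\to Y$ extends $f\circ\pi|\pi^{-1}(W)$. Call a map of complexes a {\it $Y$-equivalence} if it induces a weak equivalence on $\Map(-,Y)$. Call a complex {\it $Y$-acyclic} if its map to a point is a $Y$-equivalence. We identify posets with their order complexes and use the following form of Quillen's Theorem A.
\begin{itemize}
\item[$(*)$] An order-preserving map $c:P\to P'$ is a $Y$-equivalence if all the posets $c^{-1}(P'_{\le x})$, $x\in P'$, are $Y$-acyclic.
\end{itemize}
This holds because $P$ is the homotopy colimit of these posets over $P'$ \cite[\S1]{Qui}, and $\Map(-,Y)$ turns homotopy colimits into homotopy limits.

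Simplices of $T_i$ are said to have {\it level} $i$. For $\sigma$ of level $i$ and $\theta$ of level $j\ge i$, write $\theta\le\sigma$ if the image of $\theta$ in $Z_i$ lies in $\sigma$. Let $c_i(\theta)$ be the smallest simplex of $T_i$ containing this image. The set $X_\sigma=\pi_i^{-1}(\sigma)$ is non-empty, by \ref{Resolve}(b) and compactness of simplices.

Call $\sigma$ {\it small} if $F(X_\sigma)\subset O_{y(\sigma)}$ for some vertex $y(\sigma)$ of $Y$. Let $\SSS$ be the poset of small simplices of all levels. For any simplex $\sigma$ put $\SSS_\sigma=\{\theta\in\SSS:\theta\le\sigma\}$. We claim that every $\SSS_\sigma$ is $Y$-acyclic. This is clear for small $\sigma$, since $\SSS_\sigma$ then has a greatest element.

Let $\sigma$ have level $i$, and suppose $\SSS_\theta$ is $Y$-acyclic for all $\theta\le\sigma$ of level $i+1$. For a face $\rho$ of $\sigma$, including $\sigma$ itself, let $\SSS'_\rho$ consist of the elements of $\SSS_\rho$ of level greater than $i$. By $(*)$, $c_{i+1}$ is a $Y$-equivalence from $\SSS'_\rho$ to the poset of simplices of $T_{i+1}$ lying in $p_i^{-1}(\rho)$. So $\SSS'_\rho$ is $Y$-acyclic by \ref{Resolve}(b). Now apply $(*)$ to the inclusion $\SSS'_\sigma\subset\SSS_\sigma$. Over an element $\rho$ of level $i$ we get $\SSS'_\rho$, and over any other element we get a poset with a greatest element. Hence $\SSS_\sigma$ is $Y$-acyclic.

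Consequently, if the claim failed there would be a sequence $\sigma_i\ge\sigma_{i+1}\ge\cdots$ of non-small simplices, with $\sigma_j$ of level $j$. By compactness there is $x\in X$ with $\pi_j(x)\in\sigma_j$ for all $j\ge i$. By the condition on diameters, the sets $X_{\sigma_j}$ eventually lie in any given neighborhood of $x$. As $F$ is continuous, $\sigma_j$ is small for large $j$. This contradiction proves the claim.

{\bf Step 4}: {\it extension of $f$.} By the claim and $(*)$, the map $c_0:\SSS\to Z_0$ and its restriction $\SSS_W=c_0^{-1}(W)\to W$ are $Y$-equivalences. The assignment $\sigma\mapsto y(\sigma)$ defines a simplicial map $y:\SSS\to Y$. Indeed, for a chain with least element $\theta$, all the relevant open stars contain the non-empty set $F(X_\theta)$. So there is $g:Z_0\to Y$ with $g\circ c_0\simeq y$.

Consider a chain in $\SSS_W$ with greatest element $\sigma$, and let $\delta$ be a simplex of $Y$ containing $f(c_0(\sigma))$. For each $\theta$ in the chain we have $F(X_\theta)\subset\delta$, so $y(\theta)\in\delta$. Thus $y$ and $f\circ c_0$ both map the chain into $\delta$, and they are linearly homotopic on $\SSS_W$. Since $\SSS_W\to W$ is a $Y$-equivalence, $g|W\simeq f$. Hence $f$ extends over $Z_0$, contrary to assumption.
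\konec

\begin{Cor}\label{Loop}
Suppose some map from $L$ to a connected $K$-null complex $Y$ is non-trivial on $\pi_1$. Then there is a Polish space $X$ for which $X\tau K$ holds and $X\tau L$ fails. If $K$ is finite, $X$ can be chosen compact.
\end{Cor}
\dokaz Apply \ref{Real} to $(D^2,S^1)$ and an essential composite $S^1\to L\to Y$.
\konec

\section{Two-stage Postnikov systems}

An invisible prime makes it possible to obstruct maps from $K(\Ab(G),1)$ by a $k$-invariant, while keeping $H_2(L)$ small.

\begin{Prop}\label{TwoStage}
Let $q$ be invisible to $G$, and put $A=\Ab(G)$. Let $Q$ be a quotient of $G$ such that every non-trivial homomorphism $A\to Q$ has image of rank at least $2$. Then there is a map $L\to Y$ of connected CW complexes that induces $G\to Q$ on fundamental groups, such that $H_2(L)\otimes\ZZ/q^\infty=0$ and $Y$ is $K$-null for
$$K=K(A,1)\vee K(\ZZ[1/q],2)\vee K(\ZZ/q,2)\vee S^3.$$
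\end{Prop}
\dokaz Take $M$, $D$ and $\kappa\in H^3(Q;M)$ from \ref{Module}. Let $Y$ have $\pi_1=Q$, $\pi_2=M$, $k$-invariant $\kappa$, and no other homotopy groups.

Suppose a map $K(A,1)\to Y$ induces a non-trivial $h:A\to Q$. Then $h^*\kappa=0$. Choose $a,b\in A$ with independent images. As $A$ is a $\ZZ[1/q]$-module, $h$ is injective on $\ZZ[1/q]a\oplus\ZZ b$. This contradicts \ref{Module}(b).

So all pointed maps $K\to Y$ lift to the universal cover $K(M,2)$, and it remains to check that $H^1(K;M)=H^2(K;M)=0$ for the trivial action. Since $M$ is $q$-adically complete, $\Hom(V,M)=\Ext(V,M)=0$ for every $\ZZ[1/q]$-module $V$. This applies to $A$, $H_2(A)$ and $\ZZ[1/q]$. Finally, $\Hom(\ZZ/q,M)=0$ as $M$ is torsion-free. Thus $Y$ is $K$-null.

Let $M'$ be the kernel of $M\to D$. By \ref{Module}(c), $\kappa$ is the image of some $\kappa'\in H^3(Q;M')$. Let $L$ be the two-stage system with $\pi_1=G$, $\pi_2=M'$, and the pullback of $\kappa'$ as $k$-invariant. It maps to $Y$ as required.

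Let $J$ be the augmentation ideal of $\ZZ[G]$. Then $J^2M\subset JM'\subset JM\subset M'$. The group $M'/JM$ is torsion. The group $JM/J^2M$ is a quotient of $A\otimes M$, hence $q$-divisible. Therefore the coinvariants $M'_G=M'/JM'$ satisfy $M'_G\otimes\ZZ/q^\infty=0$. The exact sequence $M'_G\to H_2(L)\to H_2(G)\to0$ gives $H_2(L)\otimes\ZZ/q^\infty=0$.
\konec

\section{Main results}

\begin{Thm}\label{MainNil}
Let $L$ be a nilpotent CW complex. Conditions (2) and (3) are equivalent for every metrizable $X$. If $X$ is a Knoxville space, in particular if $\dim(X)<\infty$ or $X\in ANR$, they are equivalent to (1).
\end{Thm}
\dokaz By \ref{PiOne} and F4, (3) implies (2). The rest is F1 and F3.
\konec

\begin{Thm}\label{MainDual}
For countable connected CW complexes $K$ and $L$ the following are equivalent:
\begin{itemize}
\item[a.] $X\tau K$ implies $X\tau L$ for all metrizable $X$.
\item[b.] $X\tau K$ implies $X\tau L$ for all Polish $X$.
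\item[c.] $P_KL$ is contractible.
\end{itemize}
\end{Thm}
\dokaz (c)$\implies$(a) follows from \ref{Null}, and (a)$\implies$(b) is trivial.

Suppose $Y=P_KL$ is not contractible. Then $L\to Y$ is essential, because $[Y,Y]\to[L,Y]$ is bijective. Take $L$ simplicial and exhaust it by finite subcomplexes $L_m$. The telescope $(Z_0,W)$ of the pairs $(\operatorname{Cone}(L_m),L_m)$ is locally finite, $Z_0$ is contractible, and $W\simeq L$. So $W\to L\to Y$ does not extend over $Z_0$, and \ref{Real} shows that (b) fails.
\konec

\begin{Thm}\label{MainPos}
Let $X$ be a Knoxville space and let $L$ be a connected CW complex with fundamental group $G$. Then $X\tau SP(L)$ implies $X\tau L$ in each of the following cases:
\begin{itemize}
\item[a.] $G$ has property (C).
\item[b.] $G$ has property (A) and $X$ is a Bockstein space.
\item[c.] $G$ has property (A) and $\dim_\ZZ(X)\le2$.
\item[d.] $G$ has property (A) and no prime is invisible to $G$.
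\end{itemize}
\end{Thm}
\dokaz Put $A=\Ab(G)$, so that $\dim_A\le1$. In cases (a) and (b), \ref{Elem} verifies the hypothesis of \ref{Kill}.

c. By F4, $X\tau S^2$. So $X\tau K$ for $K=K(A,1)\vee S^2$. Being $K$-null, $P_KL$ is a $K(Q,1)$ with $\Hom(A,Q)$ trivial. As $Q$ is a quotient of $G$, property (A) gives $Q=1$. Apply \ref{Null}.

d. If $A$ is torsion, then (A) implies (C) by \ref{Groups}(a). Otherwise $\dim_\QQ\le1$, and $\dim_{\QQ/\ZZ}\le1$ by \ref{Visible} and F5. Hence $\dim_\ZZ\le2$, and we are in case (c).
\konec

\begin{Thm}\label{MainClass}
Let $G$ be a group with countable abelianization. The following are equivalent, where $L$ ranges over all connected CW complexes with $\pi_1(L)\cong G$:
\begin{itemize}
\item[a.] $X\tau SP(L)$ implies $X\tau L$ for all Knoxville spaces $X$.
\item[b.] $X\tau SP(L)$ implies $X\tau L$ for all finite-dimensional metrizable $X$.
\item[c.] $X\tau SP(L)$ implies $X\tau L$ for all Polish $X$ with $\dim(X)\le3$.
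\item[d.] Either $G$ has property (C), or $G$ has property (A) and no invisible prime.
\end{itemize}
\end{Thm}
\dokaz (d)$\implies$(a) is in \ref{MainPos}, and (a)$\implies$(b)$\implies$(c) are clear from F3. Suppose (d) fails, and put $A=\Ab(G)$.

{\bf Case 1}: {\it $G$ fails (A).} Choose a quotient $Q\ne1$ with $\Hom(A,Q)$ trivial. Then $K(Q,1)$ is null with respect to $K(A,1)\vee S^2$. Put $L=K(G,1)$. By \ref{Loop} there is a Polish $X$ with $\dim_A(X)\le1$ and $\dim(X)\le2$ for which $X\tau L$ fails. This $X$ satisfies (3).

{\bf Case 2}: {\it $G$ fails (C) and has an invisible prime $q$.} Choose a quotient $Q\ne1$ such that no homomorphism $A\to Q$ has non-trivial locally cyclic image. By \ref{Groups}(a), every non-trivial image has rank at least $2$. Take $L$ and $K$ from \ref{TwoStage}. By \ref{Loop} there is a Polish $X$ with $X\tau K$ for which $X\tau L$ fails.

We have $\dim_A(X)\le1$ and $\dim(X)\le3$, so to verify (3) it remains to treat $H=H_2(L)$. The group $H/\Tor(H)$ is a $\ZZ[1/q]$-module, so $\dim_{H/\Tor(H)}\le\dim_{\ZZ[1/q]}\le2$ by \ref{Tensor}. Also $\dim_{\ZZ/p}\le2$ for all primes $p$, by the choice of $K$ if $p=q$ and by \ref{Tensor} otherwise. Hence $\dim_H\le2$ by F5.
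\konec

\begin{Cor}\label{CorNil}
Suppose $\dim(X)<\infty$ or $X\in ANR$, and let $L$ be a connected CW complex. Then $X\tau L$ is equivalent to $X\tau SP(L)$ in each of the following cases:
\begin{itemize}
\item[a.] $\pi_1(L)$ is nilpotent and $X$ is compact, or more generally a Bockstein space.
\item[b.] $\pi_1(L)$ is nilpotent and $H_1(L)$ has rank at most $1$.
\item[c.] $\pi_1(L)$ is finite and solvable.
\end{itemize}
\end{Cor}
\dokaz By \ref{Groups}, $\pi_1(L)$ has property (A) in the first case and property (C) in the other two. Apply \ref{MainPos} and F1.
\konec

\begin{Cor}\label{CorMoore}
Let $M(G,1)$ be any Moore space with Abelian fundamental group $G$. If $\dim(X)<\infty$ or $X\in ANR$, then $X\tau M(G,1)$ if and only if $\dim_G(X)\le1$.
\end{Cor}
\dokaz The group $H_2(G)=\Lambda^2G$ is a quotient of $H_2(M(G,1))=0$. So $G$ has rank at most $1$, and \ref{CorNil}(b) applies.
\konec

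Neither the hypothesis on $X$ in \ref{CorNil}(a) nor the bound on the rank in \ref{CorNil}(b) can be relaxed to cover the following example.

\begin{Cor}\label{CorExample}
There are a connected CW complex $L$, whose fundamental group is torsion-free Abelian of rank $2$, and a $3$-dimensional Polish space $X$ such that $X\tau SP(L)$ holds and $X\tau L$ fails.
\end{Cor}
\dokaz Let $\alpha$ be an irrational $p$-adic integer and put $G=\hat\ZZ_p\cap(\QQ+\QQ\alpha)$. Since $G=\ZZ+pG$, a homomorphism $G\to\hat\ZZ_p$ is determined by its value at $1$. It is therefore multiplication by a $p$-adic integer. So all non-zero endomorphisms of $G$ are injective, and (C) fails for $Q=G$. For $q\ne p$ the groups $G$ and $\Lambda^2G$ are uniquely $q$-divisible, so $q$ is invisible to $G$. Apply \ref{MainClass}. The dimension of $X$ is exactly $3$ by \ref{MainPos}(c).
\konec

\begin{Cor}\label{CorFG}
For a finitely generated group $G$, the conditions of \ref{MainClass} are equivalent to each of the following:
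\begin{itemize}
\item[e.] $X\tau SP(L)$ implies $X\tau L$ for all compacta $X$ with $\dim(X)\le2$ and all connected $L$ with $\pi_1(L)\cong G$.
\item[f.] Either $\Ab(G)$ is infinite, or every non-trivial quotient of $G$ has an element of prime order dividing $|\Ab(G)|$.
\end{itemize}
\end{Cor}
\dokaz Condition (f) implies (C), since $G$ then maps onto $\ZZ$ or onto the relevant groups $\ZZ/p$. Clearly (c) implies (e).

Suppose (f) fails, as witnessed by a quotient $Q$. Let $K$ be the wedge of $S^2$ and the complexes $M_{\ZZ/p}$ for the primes $p$ dividing $|\Ab(G)|$. Then $K$ is finite and $K(Q,1)$ is $K$-null. By \ref{Loop} there is a compactum $X$ with $X\tau K$ for which $X\tau K(G,1)$ fails. It has $\dim(X)\le2$, and $\dim_{\Ab(G)}(X)\le1$ by F1 and F5. So (e) fails.
\konec

\section{Appendix}

\begin{Lem}\label{Groups}
\begin{itemize}
\item[a.] A non-zero Abelian group $B$ that has torsion, or has rank $1$, has an endomorphism with non-trivial locally cyclic image.
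\item[b.] Nilpotent groups have property (A).
\item[c.] Finite solvable groups have property (C).
\end{itemize}
\end{Lem}
\dokaz a. If $B$ is torsion-free of rank $1$, use the identity. Let $\Tor_p(B)\ne0$. If $B\ne pB$, then $\ZZ/p$ is both a quotient and a subgroup of $B$. Otherwise $\ZZ/p^\infty$ is a direct summand of $B$.

b. Let $Q$ be a quotient of $G$ of class $c\ge1$. If $c=1$, use the projection. Otherwise choose a non-central $x\in\Gamma^{c-1}Q$. Then $y\mapsto[x,y]$ is a non-trivial homomorphism from $Q$ to its center; compose it with the projection.

c. A non-trivial finite solvable group has some $\ZZ/p$ both as a quotient and as a subgroup.
\konec

\begin{Lem}\label{Central}
If $p$ is invisible to a group $N$, then all the groups $\Gamma^kN/\Gamma^{k+1}N$ are uniquely $p$-divisible.
\end{Lem}
\dokaz For $k=1$ this is part of the definition. Let $k\ge2$ and assume the claim for smaller indices. Then $N/\Gamma^kN$ is built from $\ZZ[1/p]$-modules by central extensions. It is therefore $\ZZ/p$-acyclic, so $H_2(N/\Gamma^kN)$ is uniquely $p$-divisible. The five-term homology sequence gives an exact sequence
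$$H_2(N)\to H_2(N/\Gamma^kN)\to\Gamma^kN/\Gamma^{k+1}N\to0.$$
The image $S$ of the first map has no $p$-torsion and satisfies $S\otimes\ZZ/p^\infty=0$. So $S$ is uniquely $p$-divisible, and hence so is the cokernel.
\konec

\begin{Lem}\label{Module}
For every group $Q$ and prime $q$ there are a $Q$-module $M$ and a class $\kappa\in H^3(Q;M)$ such that
\begin{itemize}
\item[a.] $M$ is torsion-free and $q$-adically complete, that is, $M=\varprojlim M/q^kM$;
\item[b.] $\kappa$ restricts non-trivially to every subgroup isomorphic to $\ZZ[1/q]\times\ZZ$;
\item[c.] $\kappa$ maps to $0$ in $H^3(Q;D)$, where $D=M_Q/\Tor(M_Q)$ and $M_Q$ denotes the coinvariants.
\end{itemize}
\end{Lem}
\dokaz Let $B\cong\ZZ[1/q]\times\ZZ$. The group algebra $R$ of $\ZZ[1/q]$ over $\ZZ/q$ is a commutative domain. Its augmentation ideal is not finitely generated, so it is not projective. Hence $H^2(\ZZ[1/q];V)\ne0$ for some $R$-module $V$. Let the factor $\ZZ$ act trivially on $V$; then $H^3(B;V)\ne0$.

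Choose a free $\ZZ[B]$-module mapping onto $V$, and let $M_B$ be its $q$-adic completion. Then $M_B$ also maps onto $V$. There is a $3$-dimensional $K(B,1)$, so $H^3(B;-)$ is right exact. Thus there is a non-zero class $\kappa_B\in H^3(B;M_B)$.

Let $B$ run through all subgroups of $Q$ of this isomorphism type. Put
$$M=\prod_B\operatorname{Coind}_B^QM_B,$$
and let $\kappa$ correspond to the family $(\kappa_B)$ under Shapiro's lemma. Then (a) and (b) hold.

To prove (c), write $M=\prod_{\omega\in\Omega}M_\omega$, where $\Omega=\bigsqcup_BQ/B$ and $gM_\omega=M_{g\omega}$. Let $\Gamma\subset Q$ be generated by a finite symmetric set $S$. As a $\Gamma$-module $M=M_f\times M_\infty$, where the factors correspond to the finite and the infinite $\Gamma$-orbits in $\Omega$.

The stabilizer in $\Gamma$ of a point of a finite orbit is finitely generated and embeds in $\ZZ[1/q]\times\ZZ$. It is therefore free Abelian of rank at most $2$. By Shapiro's lemma, $H^3(\Gamma;M_f)=0$.

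For $M_\infty$ we use the Eilenberg swindle. The Schreier graph of an infinite orbit is infinite, connected and locally finite. So one can choose a ray starting at each vertex in such a way that every vertex lies on only finitely many of the rays. Given $m\in M_\infty$, transport each coordinate $m_\omega$ along the ray starting at $\omega$. The resulting telescoping sums are finite in each coordinate and give $m=\sum_{s\in S}(1-s)y_s$ with $y_s\in M_\infty$. Thus $M_\infty$ maps to $0$ in $D$.

It follows that the image of $\kappa$ in $H^3(Q;D)$ vanishes on every finitely generated subgroup of $Q$. The complete group $M$ is cotorsion, so its torsion-free quotient $D$ is algebraically compact \cite[\S54]{Fu}. That is, $D$ is a direct summand of $\Hom(D',\mathbb R/\ZZ)$ for some Abelian group $D'$. We have
$$H^3(Q;\Hom(D',\mathbb R/\ZZ))=\Hom(H_3(Q;D'),\mathbb R/\ZZ),$$
and homology commutes with directed unions of groups. So a class in $H^3(Q;D)$ that vanishes on all finitely generated subgroups is zero.
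\konec

\begin{thebibliography}{99}

\bibitem{Bou} A.K.Bousfield, {\em Localization and periodicity in unstable homotopy theory}, J. Amer. Math. Soc. 7 (1994), 831--873.

\bibitem{BK} A.K.Bousfield and D.M.Kan, {\em Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{CD} M.Cencelj and A.N.Dranishnikov, {\em Extension of maps to nilpotent spaces III}, Topology Appl. 153 (2005), 208--212.

\bibitem{CDMV1} M.Cencelj, J.Dydak, A.Mitra and A.Vavpeti\v c, {\em Hurewicz-Serre Theorem in extension theory}, Fund. Math. 198 (2008); numbering as in arXiv:math/0603748.

\bibitem{CDMV2} M.Cencelj, J.Dydak, A.Mitra and A.Vavpeti\v c, {\em Bockstein Theorem for nilpotent groups}, Proc. Amer. Math. Soc. 138 (2010); arXiv:0809.3957.

\bibitem{CDSVV} M.Cencelj, J.Dydak, J.Smrekar, A.Vavpeti\v c and \v Z.Virk, {\em Algebraic properties of quasi-finite complexes}, arXiv:math/0509582.

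\bibitem{CFFS} W.Chach\'olski, E.Dror Farjoun, R.Flores and J.Scherer, {\em Cellular properties of nilpotent spaces}, Geom. Topol. 19 (2015); arXiv:1401.3975.

\bibitem{Dr} A.N.Dranishnikov, {\em Extension of mappings into CW-complexes}, Math. USSR-Sb. 74 (1993), 47--56.

\bibitem{DrDy} A.Dranishnikov and J.Dydak, {\em Extension theory of separable metrizable spaces with applications to dimension theory}, Trans. Amer. Math. Soc. 353 (2001), 133--156.

\bibitem{Far} E.Dror Farjoun, {\em Cellular spaces, null spaces and homotopy localization}, Lecture Notes in Math. 1622, Springer, 1996.

\bibitem{Dy1} J.Dydak, {\em Cohomological dimension and metrizable spaces}, Trans. Amer. Math. Soc. 337 (1993), 219--234.

\bibitem{Dy2} J.Dydak, {\em Cohomological dimension and metrizable spaces II}, Trans. Amer. Math. Soc. 348 (1996), 1647--1661.

\bibitem{DL1} J.Dydak and M.Levin, {\em Maps to the projective plane}, Algebr. Geom. Topol. 9 (2009); arXiv:math/0701127.

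\bibitem{DL2} J.Dydak and M.Levin, {\em Extensions of maps to $M(\ZZ_m,1)$}, arXiv:1310.1711.

\bibitem{DW} J.Dydak and J.J.Walsh, {\em Infinite-dimensional compacta having cohomological dimension two: an application of the Sullivan conjecture}, Topology 32 (1993), 93--104.

\bibitem{Fu} L.Fuchs, {\em Infinite Abelian groups, Vol. I}, Academic Press, 1970.

\bibitem{Lev} M.Levin, {\em Constructing compacta of different extensional dimensions}, Canad. Math. Bull. 44 (2001), 80--86.

\bibitem{Mi} A.Mitra, {\em Cohomological dimension with respect to nonabelian groups}, arXiv:math/0507356.

\bibitem{Ol} W.Olszewski, {\em Completion theorem for cohomological dimensions}, Proc. Amer. Math. Soc. 123 (1995), 2261--2264.

\bibitem{Qui} D.Quillen, {\em Higher algebraic K-theory I}, Lecture Notes in Math. 341, Springer, 1973, 85--147.

\end{thebibliography}
\end{document}
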